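\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\In}{\mathsf{in}}

\begin{document}
\title{For Which Weights Are Selfish Groups Self-Enforcing?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In a coloring game, also known as a symmetric additively separable hedonic game, players split into groups and each collects the weights of the edges joining her to her own group. A partition is self-enforcing if no coalition profits from moving. We determine, for every fixed set $\W$ of weights and every bound $k$ on the size of coalitions, whether such a partition always exists and how hard its existence is to decide.

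Existence is guaranteed in exactly four cases: $\W$ lacks positive or lacks negative weights; $\W=\{-\infty,b\}$; $k=1$; or $k=2$ and the largest weight divides all finite weights. In every other case the problem is NP-complete for fixed $k$ and $\Sigma_2^p$-complete for unbounded coalitions. The same proof gives a dichotomy for the core of additively separable hedonic games: for every fixed set of weights, either the core is never empty or its non-emptiness is $\Sigma_2^p$-complete, even in symmetric games. In particular, with weights $\pm1$, stability against pairs is always attainable, stability against triples is NP-complete, and core stability is $\Sigma_2^p$-complete.
\end{abstract}

\section{Introduction}

People who share information in a group gain from the presence of some members and lose from the presence of others. When they choose their groups freely, an arrangement lasts only if nobody wants to leave it, alone or with accomplices. Kleinberg and Ligett~\cite{KL} proposed a model of this situation, and Ducoffe, Mazauric and Chaintreau~\cite{DMC} studied it as a \emph{coloring game}. Every pair of players has a weight, every player picks a color, and her utility is the total weight joining her to the players of that color. A partition is \emph{$k$-stable} if no set of at most $k$ players can all gain by switching to a common color.

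The set $\W$ of permitted weights describes the kinds of relationship in the network. With $\W=\{-\infty,1\}$, one enemy outweighs any number of friends, and a stable partition exists for every $k$. With $\W=\{-1,1\}$, the setting of structural balance and correlation clustering, one friend makes up for one opponent. Other sets allow indifference or degrees of friendship.

Our objective is to say exactly which sets $\W$ guarantee self-enforcing groups, against coalitions of which size, and what it costs to recognize the stable instances when the guarantee fails.

\subsection{Related works and our contributions}

Let $k(\W)$ be the largest $k$ such that all games with weights in $\W$ have a $k$-stable partition. The total weight inside the groups is a potential function for single players, so $k(\W)\ge1$~\cite{BJ}. It is also a potential for pairs when $1$ is the only positive weight~\cite{DMC}. Ducoffe et al.\ identify the sets with $k(\W)=\infty$, and their introduction announces that the potential argument is tight for all other sets. Their matching counterexamples, however, need the weight $-\infty$ together with two non-negative weights. For finite weights they prove only $k(\{-a,b\})\le 2(a+b)+1$.

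\textbf{Our contribution:} We prove that $k(\W)$ is always $1$, $2$ or $\infty$, and that a divisibility condition separates the first two values. No construction of bounded size could show this, since a game with weights $\{-a,1\}$ and at most $a$ players behaves like one with weights $\{-\infty,1\}$. In a $\{-a,b\}$-game, the size of a group fixes the utilities of its members modulo $a+b$. Our counterexamples are cycles that wind around these residue classes (Section~\ref{sec:small}).

\medskip
When $-\infty\in\W$, deciding whether a $k$-stable partition exists is NP-hard for all $k>k(\W)$~\cite{DMC}. Infinite weights keep the parts of that reduction from merging. A small negative weight cannot do so in the same way: with weights $\{-1,10\}$, two large hostile cliques of equal size can share a group that nobody wants to leave alone.

\textbf{Our contribution:} We prove NP-completeness for every $\W$ and every fixed $k>k(\W)$. When all weights are finite, the reduction uses only a constant number of groups (Section~\ref{sec:np}).

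\medskip
For coalitions of unbounded size, the most studied notion is the \emph{core}. Woeginger~\cite{Woe} proved that its non-emptiness is $\Sigma_2^p$-complete in additively separable hedonic games. Peters~\cite{Pet} extended this to the strict core and to sparse symmetric games, using a specially chosen collection of weights. Ohta et al.~\cite{Oht} obtained hardness with the three values $-n,0,1$, in games with $n$ players that are not symmetric. In the other direction, the core is never empty with values $\{-n,1\}$ or $\{-1,n\}$~\cite{DBHS}.

\textbf{Our contribution:} We show that every fixed $\W$ with $k(\W)<\infty$ makes the problem $\Sigma_2^p$-complete in symmetric games. Any positive integer and any negative integer suffice. A single reduction covers the core, the strict core and strong Nash equilibria (Section~\ref{sec:large}). We also classify the weight sets for which the dynamics always terminates, and we treat gossip and asymmetric weights (Section~\ref{sec:ext}).

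\medskip
\textbf{Additional related work:} Our intermediate games, in which players have lists of colors, resemble the coordination games of Apt et al.~\cite{Apt} and of Rahn and Sch\"afer~\cite{RS}. Odd cycles as obstacles to stability go back to Gale and Shapley~\cite{GS}. From~\cite{DMC} we take the use of twins, of cliques of rapidly growing sizes, and of a minimal counterexample attached to an instance of independent set. As in~\cite{Woe,Pet}, we let a blocking coalition encode a satisfying assignment. Replacing vertices by large sets joined by pseudo-random graphs is a known way to prove hardness of dense optimization problems~\cite{AA}. Here we need it to preserve the incentives of every single player.

\section{Coloring games and their weight sets}

\paragraph{The network}
Fix a non-empty set $\W\subseteq\Z\cup\{-\infty\}$. It does not depend on the number of players, so we do not consider the growing ``best friend'' weight of~\cite{DMC}. A \emph{$\W$-game} has a finite set of players and a weight $w_{uv}=w_{vu}\in\W$ for each pair. Two players are \emph{enemies} if their weight is $-\infty$. A coloring $\sigma$ gives each player a color from an infinite supply. Its non-empty color classes, the \emph{groups}, form a partition. For $u\in X$ let $f_u(X)=\sum_{v\in X\setminus\{u\}}w_{uv}$. The utility $f_u(\sigma)$ is $f_u(X(u))$, where $X(u)$ is the group of $u$.

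\paragraph{Deviations}
A \emph{move} replaces a coloring by a different one, and its \emph{movers} are the players whose color changes. It is \emph{improving} if every mover strictly gains. A \emph{$k$-deviation} is an improving move with at most $k$ movers, all of whom take the same color. We allow $k=\infty$. A coloring, or its partition, is
\begin{itemize}
\item \emph{$k$-stable} if it has no $k$-deviation;
\item \emph{$k$-strong} if it has no improving move with at most $k$ movers;
\item in the \emph{core} if no set blocks it, where a non-empty set $S$ \emph{blocks} $\sigma$ if $f_u(S)>f_u(\sigma)$ for all $u\in S$;
\item in the \emph{strict core} if no $S$ has $f_u(S)\ge f_u(\sigma)$ for all $u\in S$ with at least one strict inequality;
\item \emph{rigid} if every move that changes the partition strictly hurts some mover.
\end{itemize}
The $\infty$-strong colorings are the strong Nash equilibria. A $k$-strong partition is $k$-stable, and
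\begin{equation}\label{eq:chain}
\text{rigid}\Rightarrow\text{$\infty$-strong}\Rightarrow\text{$\infty$-stable}\Rightarrow\text{core},
\qquad
\text{rigid}\Rightarrow\text{strict core}\Rightarrow\text{core}.
\end{equation}

In a $1$-stable partition all utilities are non-negative. Players $u,v$ are \emph{twins} if $w_{uv}>0$ and they have equal weights to everyone else. Twins share a group in every $1$-stable partition, as otherwise the one whose utility is not larger would join the other.

\paragraph{Types of weight sets}
We call $\W$ \emph{one-signed} if it has no positive or no negative element, \emph{uniform} if $\W=\{-\infty,b\}$ with $b>0$, and \emph{rich} otherwise. A rich set thus has a positive element, a negative element and at least two finite elements. We call $\W$ \emph{divisible} if it contains some $b>0$ and all its finite elements lie in $\{b,0,-b,-2b,\dots\}$.

\section{Small coalitions: Is the potential argument tight?}\label{sec:small}

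The answer is yes for every rich set. Table~\ref{tab} compares the result with earlier bounds.

\begin{theorem}\label{thm:exist}
For every $\W$,
\[
k(\W)=\begin{cases}
\infty&\text{if $\W$ is one-signed or uniform,}\\
2&\text{if $\W$ is rich and divisible,}\\
1&\text{if $\W$ is rich and not divisible.}
\end{cases}
\]
The threshold is the same for $k$-strong partitions.
\end{theorem}

\begin{table}[h]
\centering
\begin{tabular}{|c|c|c|}
\hline
$\W$ & Known from~\cite{DMC} & \textbf{This paper}\\\hline
$\{-a,1\}$, $a\ge1$ & $2\le k(\W)\le2a+3$ & $k(\W)=2$\\\hline
$\{-a,b\}$, $b\nmid a$ & $1\le k(\W)\le 2(a+b)+1$ & $k(\W)=1$\\\hline
rich, fixed $k>k(\W)$ & NP-hard if $-\infty\in\W$ & NP-complete\\\hline
rich, $k=\infty$ & existence can fail & $\Sigma_2^p$-complete\\\hline
\end{tabular}
\caption{Existence of $k$-stable partitions.}\label{tab}
\end{table}

The positive half is known for $k$-stability~\cite{BJ,DMC,EGM,KL}. We include its short proof in order to cover $k$-strong partitions. All proofs omitted from the main text are in the appendix.

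\begin{lemma}\label{lem:pos}
Every $\W$-game has a $1$-strong partition. It has a $2$-strong partition if $\W$ is divisible, and an $\infty$-strong partition if $\W$ is one-signed or uniform.
\end{lemma}

For the negative half we may assume that $\W$ is finite. Indeed, a rich set has a finite rich subset, which can be chosen non-divisible if $\W$ is. After scaling, the finite weights have greatest common divisor $1$. Put
\[
b=\max\W,\qquad d=\gcd\{b-w: w\in\W\cap\Z\},\qquad \omega=\max\{|w|:w\in\W\cap\Z\}.
\]
Then $d\ge1$ and $\gcd(b,d)=1$, and $\W$ is divisible if and only if $b=1$.

\subsection{Games with lists of colors}

It is easier to design games in which players also have preferences over colors.

\begin{definition}
A \emph{list game} consists of a $\W$-game on a set $F$, colors $1,\dots,m$, a list of colors for each $x\in F$, and an integer \emph{bonus} $h_x(i)$ for each color $i$ in that list. Players may use only the colors in their lists, and each adds the bonus of her color to her utility. The game is \emph{admissible} if
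\begin{enumerate}
\item[(i)] for each color $i$, all the bonuses $h_x(i)$ are congruent modulo $d$;
\item[(ii)] every player lists a \emph{safe} color, one that none of her enemies lists.
\end{enumerate}
\end{definition}

Condition (i) reflects a constraint of $\W$-games, where every finite utility in a group $X$ is congruent to $b(|X|-1)$ modulo $d$. The next lemma shows that the weights impose no further constraint. Each color is represented by a large clique, its \emph{anchor}, whose edges to the players of $F$ pay the bonuses.

\begin{lemma}\label{lem:anchor}
Fix a rich $\W$ as above and a finite $k$. From an admissible list game $\Gamma$ one can build a $\W$-game that has a $k$-stable partition if and only if $\Gamma$ has a $k$-stable coloring. The same holds for $k$-strong. The construction takes time polynomial in $|F|$, $\max|h_x(i)|$ and $m$ if $-\infty\in\W$, and polynomial in $|F|$, $\max|h_x(i)|$ and $2^m$ otherwise.
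\end{lemma}

\subsection{Two games without a stable coloring}

\begin{lemma}\label{lem:ring}
If $b\ge2$, some admissible list game has no $2$-stable coloring.
\end{lemma}

\begin{lemma}\label{lem:ladder}
If $b=1$, some admissible list game has no $3$-stable coloring.
\end{lemma}

In both games all weights equal $b$ and every list has two colors, so the players are the edges of a graph on the colors. The first graph is an odd cycle. The second is a M\"obius ladder, a cycle of length $4d$ together with its main diagonals. For $d=1$ it has the shape of the $\{-\infty,0,1\}$ example of~\cite{DMC}. Lemmas~\ref{lem:pos}--\ref{lem:ladder} together prove Theorem~\ref{thm:exist}.

\subsection{Intractability above the threshold}\label{sec:np}

\begin{theorem}\label{thm:np}
For every $\W$ and every fixed integer $k>k(\W)$, it is NP-complete to decide whether a $\W$-game has a $k$-stable partition. The same holds for $k$-strong partitions.
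\end{theorem}

The reduction offers one player of a minimal counterexample an extra color. This color can keep her only if its other occupants describe a large independent set. With finite weights, a crowd of friends could compensate for the edges inside the set, so we add players who leave as soon as the set is too large.

\section{Unbounded coalitions: How hard is the core?}\label{sec:large}

If $\W$ is one-signed or uniform, the core is never empty, by Lemma~\ref{lem:pos}. Every other set is as hard as the unrestricted problem.

\begin{theorem}\label{thm:core}
Let $\W$ be rich. It is $\Sigma_2^p$-hard to distinguish $\W$-games that have a rigid partition from $\W$-games whose core is empty. Hence it is $\Sigma_2^p$-complete to decide whether a $\W$-game has a partition in the core, one in the strict core, an $\infty$-stable one, or a strong Nash equilibrium.
\end{theorem}

The second sentence follows from the first by~\eqref{eq:chain}. Membership in $\Sigma_2^p$ holds because each problem asks for a partition against which all moves of some kind fail.

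\subsection{Games with two positive weights}

\begin{lemma}\label{lem:base}
The first statement of Theorem~\ref{thm:core} holds for $\W=\{-\infty,c,b\}$ with $0<c<b$.
\end{lemma}

With these weights a group welcomes any newcomer who has no enemy in it. Partitions in the core are therefore $1$-stable, which gives us control of their structure.

\subsection{Games with a finite non-positive weight}

\begin{lemma}\label{lem:blow}
Let $\W$ be rich and contain an integer $c\le0$. From a $\{-\infty,1,2\}$-game $G$ one can build in polynomial time a $\W$-game $G'$ with two properties. If $G$ has a rigid partition, so does $G'$. If the core of $G$ is empty, so is the core of $G'$.
\end{lemma}

Each player becomes a large clique, and each finite weight becomes a slight bias in a pseudo-random regular bipartite graph between two cliques. The difficulty is that a coalition may split cliques, keeping the members it likes and dropping the others. A spectral bound shows that a partition in the core, or a move that hurts no mover, splits off only a small part of each clique. For such moves, exact regularity then shows that nothing is split off at all.

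A rich set without an integer $c\le0$ contains $-\infty$ and two positive weights. Hence Lemmas~\ref{lem:base} and~\ref{lem:blow} prove Theorem~\ref{thm:core}.

\section{Extensions of the classification}\label{sec:ext}

\subsection{Termination of the dynamics}

The dynamics of~\cite{DMC} starts from singletons and applies arbitrary $k$-deviations. It can run forever even when a stable partition exists.

\begin{corollary}\label{cor:term}
The dynamics terminates in all $\W$-games and for all choices of deviations if and only if one of the following holds: $\W$ has no positive element; $\W\subseteq\{-\infty,b\}$ for some $b$; $k=1$; or $k=2$ and $\W$ is divisible.
\end{corollary}

\subsection{Gossiping}

In the gossip variant of~\cite{DMC}, modeled on~\cite{KL}, two players may also merge their two groups whenever both of them gain.

\begin{corollary}\label{cor:gossip}
All $\W$-games have a partition that is both $1$-stable and stable under gossip if and only if $\W$ is one-signed or uniform.
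\end{corollary}

\subsection{Asymmetry}

Now allow $w_{uv}\ne w_{vu}$, which gives general additively separable hedonic games. For $k=1$, Brandt, Bullinger and Tappe~\cite{BBT} proved NP-completeness in classes of such games with one positive and one negative value.

\begin{corollary}\label{cor:asym}
Consider asymmetric games with weights in $\W$. If $\W$ is one-signed or uniform, the core is never empty. If $\W$ is rich, non-emptiness of the core is $\Sigma_2^p$-complete, and existence of a $k$-stable partition is NP-complete for every fixed $k\ge1$.
\end{corollary}

\section{Appendix}

\subsection{Appendix 1: proofs of Section~\ref{sec:small}}

\subsubsection*{Proof of Lemma~\ref{lem:pos}}

Let $\Phi$ be the total weight of the pairs that share a color, and take a coloring that maximizes $\Phi$. No enemies share a color in it, nor after an improving move. A $1$-deviation would raise $\Phi$ by the gain of the mover, so none exists.

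Let $\W$ be divisible, and consider an improving move by $u$ and $v$. Their gains $g_u,g_v$ are positive multiples of $b$. If they are together before the move and apart after it, then $u$ gains as much by moving alone. If they are apart before and together after, $\Phi$ rises by $g_u+g_v-w_{uv}\ge b$. In the other cases it rises by $g_u+g_v$. So the coloring is $2$-strong.

If $\W$ is one-signed, either a single group or the partition into singletons gives everyone her largest possible utility. If $\W$ is uniform, choose $X_1,X_2,\dots$ in turn, each a largest enemy-free set among the remaining players. Given an improving move, let $X_i$ be the first group containing a mover $u$. Her new group is enemy-free and larger than $X_i$, so it meets some $X_j$ with $j<i$. As $X_j$ has no movers, the new group contains $X_j\cup\{u\}$, contrary to the choice of $X_j$. \qed

\subsubsection*{Proof of Lemma~\ref{lem:anchor}}

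\paragraph{Paying the bonuses}
Let $D=\{b-w:w\in\W\cap\Z,\ w<b\}$. Since $\gcd D=d$, there is a constant $s_0\ge1$ such that every multiple of $d$ that is at least $s_0$ is a sum of elements of $D$. Put
\[
h^*=\max|h_x(i)|,\qquad t=s_0+2h^*+bd,\qquad H=bt-s_0-h^*.
\]
By (i) and $\gcd(b,d)=1$, for each color $i$ there is an integer $t_i\in[t,t+d)$ with $bt_i\equiv H+h_x(i)\pmod d$ for all $x$ listing $i$. The number
\[
bt_i-H-h_x(i)=b(t_i-t)+s_0+h^*-h_x(i)
\]
is a multiple of $d$ in $[s_0,t]$, hence a sum of at most $t_i$ elements of $D$. So we can create a set $T_i$ of $t_i$ players, and join it to each $x$ listing $i$ by finite weights from $\W$ whose sum is $H+h_x(i)$. Call the players of $F\cup\bigcup_iT_i$ \emph{minor}. Let $s$ be their number, and put $K=4\omega(s+k)$.

\paragraph{The anchors}
The anchor of color $i$ is $A_i=T_i\cup P_i\cup Q_i$, where $P_i$ and $Q_i$ are new sets.
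\begin{itemize}
\item If $-\infty\in\W$, let $\nu=-\infty$, $|P_i|=K$ and $Q_i=\emptyset$.
\item Otherwise pick a negative $\nu=-a\in\W$. Let $R=3b(a+b)$, $|P_i|=K+aKR^i$ and $|Q_i|=bKR^i$.
\end{itemize}
The weight is $b$ inside an anchor and $\nu$ between different anchors. A player $x\in F$ who lists $i$ has weight $b$ to $P_i$ and $\nu$ to $Q_i$, for a total of $bK$. If she does not list $i$, she has weight $\nu$ to all of $A_i$. The weights within $F$ are those of $\Gamma$. This defines a $\W$-game $G$ in the stated time.

A coloring of $\Gamma$ extends to $G$ by giving color $i$ to $A_i$. Call the resulting partition \emph{canonical}. In it, the utility of each $x\in F$ is her utility in $\Gamma$ plus the constant $bK+H$.

\begin{claim}\label{cl:canon}
Every $1$-stable partition of $G$ is canonical.
\end{claim}

\begin{proof}
Each of the sets $P_i$ and $Q_i$ consists of twins, so it lies within one group. We first show that the sets $P_i\cup Q_i$ lie in $m$ distinct groups $X_i$. This is clear if $\nu=-\infty$, so let $\nu=-a$. If $j<i$ and a member of $P_j\cup Q_j$ shares a group with $P_i$ or $Q_i$, her utility is at most
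\[
bK\bigl(1+(a+b)R^j\bigr)+bs-KR^i\le KR^j\bigl(b+b(a+b)+1-R\bigr)<0,
\]
which is impossible. So if $P_i$ and $Q_i$ are in different groups, all other members of these groups are minor. The difference $|P_i|-|Q_i|=K(1+(a-b)R^i)$ is a non-zero multiple of $K$. A member of the smaller set would gain at least $bK-2\omega s>0$ by joining the larger one. Hence $P_i$ and $Q_i$ are together.

Say that $i$ \emph{suits} a minor player $u$ if $u\in T_i$, or if $u\in F$ lists $i$. Outside the groups $X_i$ that suit her, $u$ has utility at most $\omega s$. In a suitable $X_i$ that contains no enemy of hers, she would have at least $bK-\omega s>\omega s$. Such a group exists. This is clear if $\nu$ is finite. If $\nu=-\infty$, then $X_i$ contains only members of $A_i$ and players listing $i$, so we take her own anchor if $u\in T_i$ and her safe color if $u\in F$. Thus every minor player is in a suitable group.
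\end{proof}

Every improving move in $\Gamma$ is also one in the corresponding canonical partition. With Claim~\ref{cl:canon}, this shows that a $k$-stable or $k$-strong partition of $G$ gives such a coloring of $\Gamma$.

Conversely, take a $k$-stable or $k$-strong coloring of $\Gamma$. Its utilities are finite by (ii). In the canonical partition every player has utility at least $b(K-1)-\omega s>b(s+k)$. Consider an improving move with at most $k$ movers. A mover from an anchor would meet fewer than $k$ other members of her anchor, and so would get at most $b(s+k)$. Hence no member of an anchor moves. A player of $F$ who took a color outside her list would then get at most $bs$. So the move is an improving move of $\Gamma$, and the canonical partition is $k$-stable or $k$-strong as well. \qed

\subsubsection*{Proof of Lemma~\ref{lem:ring}}

We need an odd $m\ge3$ and integers $e_1,\dots,e_m\in[1,b-1]$ whose sum is divisible by $d$. If $d$ is odd, take $m=3d$ and all $e_i=1$. If $d$ is even, then $b$ is odd and so $b\ge3$; take $m=2d-1$, $e_1=2$ and all other $e_i=1$. With indices in $\Z_m$, choose integers $\theta_i$ such that $\theta_{i+1}\equiv\theta_i-e_i\pmod d$.

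Player $x_i$ lists color $i$, her \emph{home}, with bonus $\theta_i$. She also lists color $i+1$, where she is \emph{away}, with bonus $\theta_i-e_i$. All weights equal $b$. The game is admissible. After subtracting $\theta_i$, the utility of $x_i$ at home is $0$ alone and $b$ with $x_{i-1}$. Away, it is $-e_i<0$ alone and $b-e_i\in(0,b)$ with $x_{i+1}$.

Suppose a coloring is $2$-stable. Nobody is away and alone, so no two consecutive players are away. Since $m$ is odd, two consecutive players $x_{i-1},x_i$ are at home, and $x_i$ has utility $0$. If $x_{i+1}$ is at home, $x_i$ gains by joining her. If $x_{i+1}$ is away, both gain by moving to color $i+1$. This is a contradiction. \qed

\subsubsection*{Proof of Lemma~\ref{lem:ladder}}

Let $\ell=2d$, and let the colors be $0,\dots,2\ell-1$, taken modulo $2\ell$. For $0\le i<2\ell$, player $x_i$ lists her home color $i$ with bonus $-i$, and color $i+1$, where she is away, with bonus $-i-1$. For $0\le j<\ell$, player $y_j$ lists colors $j$ and $j+\ell$, both with bonus $-j$. We call this pair of colors \emph{rung $j$}, and we take indices of rungs and of the players $y_j$ modulo $\ell$. All weights equal $1$. Every bonus of color $i$ is congruent to $-i$ modulo $d$, so the game is admissible.

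Add a constant to each player's utility so that it equals the number of her companions, less $1$ if she is away. Only $x_{i-1}$, $x_i$ and $y_i$ list color $i$. Call the color \emph{full} if all three use it; their utilities are then $1,2,2$. No player has utility $2$ in any other way. Call a rung \emph{bad} if neither of its colors is full. Suppose a coloring is $3$-stable.

\begin{claim}\label{cl:bad}
If color $i$ belongs to a bad rung, then $x_{i-1}$ is at home and has a companion.
\end{claim}

\begin{proof}
Otherwise $x_{i-1}$ either has color $i$ or has utility $0$. The utilities of $x_i$ and $y_i$ are at most $1$. Those of the three who do not have color $i$ all gain by taking it.
\end{proof}

Some rung is bad. Otherwise at least $\ell$ of the $2\ell$ colors are full. Two consecutive colors cannot both be full, so the full colors are all the even ones or all the odd ones. As $\ell$ is even, both colors of some rung $j$ are then full, although both need $y_j$.

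Let rung $j$ be bad. By Claim~\ref{cl:bad}, each color of rung $j-1$ has its home player and a companion. Let $i$ be the color of this rung that $y_{j-1}$ does not use. Its group is $\{x_{i-1},x_i\}$, so $x_{i-1}$ has utility $0$. Player $y_{j-1}$ would get $2$ by joining this group, so her own color $i+\ell$ is full.

Now both $x_{i-1}$ and $x_{i-1+\ell}$ are away, so rung $j-2$ is bad. By Claim~\ref{cl:bad} again, $x_{i-2}$ and $x_{i-2+\ell}$ are at home. Thus $y_{j-2}$ is the only player on rung $j-2$, and she has utility $0$. Let $x_{i-1}$ move to color $i-1$, together with $y_{j-2}$ unless she is already there. Each mover gets $1$, a contradiction. \qed

\subsubsection*{Proof of Theorem~\ref{thm:np}}

We treat $k$-stability; the proof for $k$-strong partitions is identical. The problem is in NP because, up to renaming unused colors, only polynomially many moves have at most $k$ movers.

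For hardness, take $\W$ finite and scaled as in Section~\ref{sec:small}. By Lemmas~\ref{lem:ring} and~\ref{lem:ladder}, some admissible list game has no $k$-stable coloring. Let $\Gamma_0$ be such a game with the fewest players, let $z$ be one of them, and let $\sigma_0$ be a $k$-stable coloring of $\Gamma_0-z$. Let $C$ bound the absolute values of all finite utilities in $\Gamma_0$. Fix an integer $\beta$ with $\beta/2>C+d+(2k+2)\omega$.

We are given a graph $J$ on $N$ vertices and an integer $t\ge1$ such that no independent set has more than $t$ vertices. The usual reduction from 3-SAT shows that it is NP-hard to decide whether one has exactly $t$.

\paragraph{Construction}
Choose $\nu$ as in the proof of Lemma~\ref{lem:anchor}. Put $\mu=N\beta$ if $\nu=-a$ is finite. Otherwise put $\mu=0$ and read $\nu\mu$ as $0$. We add \emph{new} players to $\Gamma_0$: a block $B_v$ of size $\beta$ for each vertex $v$, and a block $B_*$ of size $\mu$. The weight is $\nu$ between the blocks of adjacent vertices, and between $B_*$ and each $B_v$. All other weights involving a new player equal $b$.

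Each new player lists a new color $\In$, with bonus $0$, and a new \emph{outside} color. The outside color is common to all of them if $\nu$ is finite, and private to each if $\nu=-\infty$. Let $I_x$ be the total weight from $x$ to the other new players of color $\In$, and put
\[
\tau_x=b\bigl(t-\tfrac12\bigr)\beta+\nu\mu\quad(x\in B_v),\qquad
\tau_x=b\mu-a\bigl(t+\tfrac12\bigr)\beta\quad(x\in B_*).
\]
Player $z$ also lists $\In$, so the utility of $x$ at $\In$ is $I_x$ or $I_x+b$. Apart from the bonus, her utility outside is a constant minus $I_x$ if $\nu$ is finite, and $0$ otherwise. Let $\lambda=2$ in the first case and $\lambda=1$ in the second. We can choose her outside bonus as a multiple of $d$, equal throughout her block, so that her advantage $\Delta_x$ of $\In$ over outside always satisfies
\[
\Delta_x=\lambda(I_x-\tau_x)+r_x,\qquad |r_x|\le b+d.
\]
Here $r_x$ depends only on the block of $x$ and the color of $z$. Finally, choose the bonus of $z$ at $\In$ as a multiple of $d$ so that her utility there is within $d$ of $b\bigl(n_{\In}-\mu-(t-\frac12)\beta\bigr)$, where $n_{\In}$ counts the new players of color $\In$.

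The resulting list game $\Gamma$ is admissible and has polynomially bounded bonuses. It has a constant number of colors if $-\infty\notin\W$. By Lemma~\ref{lem:anchor}, it suffices to show that $\Gamma$ has a $k$-stable coloring exactly when $J$ has an independent set of size $t$.

\paragraph{From an independent set to a stable coloring}
Let $Y$ be independent with $|Y|=t$. Give color $\In$ to $z$, to $B_*$ and to the blocks $B_v$ with $v\in Y$. Put the other new players outside, and use $\sigma_0$ for the rest. A new player at $\In$ has $I_x-\tau_x\ge\beta/2-b$. Every vertex outside $Y$ has a neighbor in $Y$, so a new player outside has $I_x-\tau_x\le-\beta/2$. Thus each new player prefers her color by more than $2k\omega$.

Fewer than $k$ other movers can raise a finite utility at her other color by at most $k\omega$. They cannot remove a whole block of enemies, since $\beta>k$. So no new player takes part in an improving move with at most $k$ movers. Neither does $z$, whose utility is at least $\beta/2-d>C$. The remaining players have no deviation, by the choice of $\sigma_0$.

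\paragraph{From a stable coloring to an independent set}
In a $k$-stable coloring of $\Gamma$ all utilities are finite. Player $z$ has color $\In$, since otherwise the players of $\Gamma_0$ have a deviation. Each block is wholly at $\In$ or wholly outside: if $x$ is at $\In$ and $x'$ from the same block is not, then $\Delta_{x'}=\Delta_x+\lambda b>0$. Let $Y$ be the set of vertices whose blocks are at $\In$.

Player $z$ has a safe color in $\Gamma_0$, so her utility is at least $-C$. As $n_{\In}$ is a multiple of $\beta$, this gives $n_{\In}\ge\mu+t\beta$, and so $|Y|\ge t$. If $\nu=-\infty$, then $Y$ is independent and we are done.

If $\nu$ is finite, then $n_{\In}>N\beta$, so $B_*$ is at $\In$. Every new player at $\In$ has $\Delta_x\ge0$, hence $I_x>\tau_x-\beta/2$. For $x\in B_*$ this excludes $|Y|\ge t+1$. So $|Y|=t$. If some $v\in Y$ had a neighbor in $Y$, a player $x\in B_v$ would have $I_x\le b(t-1)\beta+\nu\mu\le\tau_x-\beta/2$. Hence $Y$ is independent. \qed

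\subsection{Appendix 2: proofs of Section~\ref{sec:large}}

In this part we write $d=b-c$.

\subsubsection*{Proof of Lemma~\ref{lem:base}}

Let $\varphi(x_1,\dots,x_\ell,y)$ be a CNF formula with $q$ clauses, where $y$ is a vector of variables. Call it a \emph{yes-instance} if some assignment to $x$ makes $\varphi$ false for all $y$. Recognizing yes-instances is $\Sigma_2^p$-complete~\cite{Sto}. We first describe an abstract system of agents and clubs, and then turn it into a game.

\paragraph{Agents and clubs}
The agents are $z$, three agents $u_j$ ($j\in\Z_3$), six agents $v_{i,j}$ ($j\in\Z_6$) for each variable $x_i$, and one agent for each occurrence of a literal in a clause. Label $v_{i,0}$ by $x_i$, label $v_{i,3}$ by $\neg x_i$, and label each occurrence by its literal. Two agents \emph{conflict} if their labels are complementary or if they are occurrences in the same clause.

Each club $e$ has a set of eligible agents, a quota $\kappa_e$, and a \emph{rank} for each eligible agent. Higher ranks are better. The clubs are as follows.
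\begin{center}
\begin{tabular}{l|c|l}
Eligible agents & Quota & Ranks, in the same order\\\hline
any one agent (her \emph{private} club) & $1$ & $0$\\
$u_j,\ u_{j+1}$ & $2$ & $3,\ 1$\\
$v_{i,j},\ v_{i,j+1}$ & $2$ & $3,\ 1$\\
$u_0,\ z$ & $2$ & $4,\ 1$\\
$z$ and all labeled agents (the \emph{grand} club) & $\ell+q+1$ & $2$ for all
\end{tabular}
\end{center}
A conflict-free set of agents eligible for $e$ has at most $\kappa_e$ elements. It is a \emph{team} of $e$ if it has exactly $\kappa_e$. An \emph{arrangement} is a partition of the agents into teams of distinct clubs, which we call \emph{used}.

\begin{claim}\label{cl:clubs}
In a no-instance, every arrangement has an unused club with a team all of whose agents would get a higher rank. In a yes-instance, some arrangement leaves the grand club unused and is such that every team of every unused club has an agent who would get a lower rank.
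\end{claim}

\begin{proof}
Take an arrangement of a no-instance. If the club of $u_0,z$ is unused, then by parity some $u_{j+1}$ is in her private club. Then $u_j$ has rank at most $1$, and the club of $u_j,u_{j+1}$ is as required. So assume that $z$ is with $u_0$; the grand club is then unused. If some $v_{i,j+1}$ is in her private club, the same argument applies.

Otherwise each hexagon is perfectly matched, so exactly one of $v_{i,0},v_{i,3}$ has rank $1$. Make her label true. This assignment to $x$ extends to one that satisfies $\varphi$. These $\ell$ agents, one true occurrence from each clause, and $z$ form a team of the grand club. All of them currently have rank at most $1$.

In a yes-instance, fix a witnessing assignment to $x$. Use the clubs of $u_0,z$ and of $u_1,u_2$. Match each hexagon so that the agent with the true label has rank $1$ and the one with the false label has rank $3$. Put all occurrences in their private clubs. An unused private club would lower the rank of its agent. An unused club of quota $2$ contains either $u_0$, who has rank $4$, or an agent $v_{i,j+1}$ whose rank would fall from $3$ to $1$. The labels of a team of the grand club extend to a satisfying assignment of $\varphi$. So such a team contains a hexagon agent with a false label, whose rank would fall from $3$ to $2$.
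\end{proof}

\paragraph{The game}
Replace each agent by four twins. Two such \emph{agent players} are enemies if their agents conflict, and have weight $b$ otherwise. Let $s$ be their number and put $K=2s+8$.

Each club $e$ gets a \emph{host} $A_e$ of $K-4\kappa_e$ players, four of whom are \emph{special}. The weight inside a host is $b$. Its members are enemies of all other hosts and of the players of ineligible agents. The players of an eligible agent of rank $r$ have weight $c$ to the first $4-r$ special members, and weight $b$ to the rest of $A_e$. The non-special members are twins, and there are at least $s+4$ of them.

Put $U=b(K-1)-4d$. In a group made of a host and one of its teams, the players of an agent of rank $r$ have utility $U+rd$. An enemy-free group that meets no host, or that meets $A_e$ and fewer than $\kappa_e$ agents, has at most $K-4$ players. Its utilities are at most $b(K-5)$, which is less than $U$ because $d<b$.

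\paragraph{No-instances}
Suppose a partition is in the core. Its groups are enemy-free. If a player gained by joining a group, the enlarged group would block, since all finite weights are positive. So the partition is $1$-stable and twins are together. A special member apart from the non-special members of her host has utility at most $b(s+3)$. She has the same enemies as they do, so she would gain by joining them. Thus no host and no agent is split.

Suppose an agent is not in a group made of a host and one of its teams. Her players then have utility below $U$, and the host of her private club is alone. Together they block. Hence the partition comes from an arrangement, with the unused hosts alone. The team given by Claim~\ref{cl:clubs} and its host then block, a contradiction.

\paragraph{Yes-instances}
Let $\sigma$ be a coloring for the arrangement of Claim~\ref{cl:clubs}, with the unused hosts alone. For a used club $e$, its group $Z_e$ consists of $A_e$ and all eligible players. Consider a move that hurts no mover. All groups remain enemy-free. Let $X$ be the new group of some mover. Every utility in $\sigma$ exceeds $bs$, so $X$ meets a host $A_e$. We show that $X$ is a group of $\sigma$.

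If $e$ is used, then $X\subseteq Z_e$. The mover belonged to $Z_e$ and all weights in $Z_e$ are positive, so $X=Z_e$. Likewise, if $e$ is unused and $X$ has no agent player, then $X=A_e$.

Suppose finally that $e$ is unused and $X$ contains an agent player $u$, whose old group is $Z_{e'}$. If $u$ did not move, the members of $A_{e'}$ did, since they are enemies of $A_e$. By the first case their new group is $Z_{e'}$. It contains $u$ and misses $A_e$, a contradiction. So all agent players in $X$ are movers, and have utility at least $U$. Hence $X$ meets $\kappa_e$ agents. They form a team, and a player of rank $r$ in $e$ gets at most $U+rd$. By Claim~\ref{cl:clubs} one of these movers is hurt, again a contradiction.

Thus every mover has the same group as before. An old group without movers keeps all its members and receives no mover. So the partition is unchanged, and $\sigma$ is rigid. \qed

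\subsubsection*{Proof of Lemma~\ref{lem:blow}}

Choose $b>0$, $c\le0$ and $\nu<0$ in $\W$, where $\nu$ may equal $c$ or $-\infty$. Let $G$ have players $1,\dots,n$. Define $\hat w$ from its weights by replacing $-\infty$ with $-2n$, and let $\hat f$ be the corresponding utility. Then $\hat f_i=f_i$ if $i$ has no enemy in her group, and $\hat f_i\le-1$ otherwise. Put
\[
\varepsilon=\frac1{1000dn^4},\qquad \delta=\frac{\varepsilon}{10d},\qquad \eta=3n^2\varepsilon,\qquad \rho=2\eta .
\]
Let $p$ be the smallest prime with $p\ge n^3d^2/\delta^3$, and let $M=p^2$. This is polynomial in $n$.

\paragraph{Construction}
Replace player $i$ by a block $B_i$, a copy of $\mathbb F_p^2$ with weight $b$ inside. If $i,j$ are enemies, use weight $\nu$ between $B_i$ and $B_j$, and set $\bar w_{ij}=-2n\varepsilon\ge\nu$. Otherwise choose $S_{ij}=S_{ji}\subseteq\mathbb F_p$ such that $\bar w_{ij}=c+d|S_{ij}|/p$ is within $d/p$ of $\varepsilon w_{ij}$; then $\bar w_{ij}>0$. The weight between $(x_1,x_2)\in B_i$ and $(y_1,y_2)\in B_j$ is $b$ if $x_1y_1+x_2+y_2\in S_{ij}$, and $c$ otherwise. This defines $G'$. Since $nd/p\le\delta$, for each $i$ we have
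\begin{equation}\label{eq:bar}
\sum_{j\ne i}|\bar w_{ij}-\varepsilon\hat w_{ij}|\le\delta,\qquad \sum_{j\ne i}|\bar w_{ij}|\le\eta .
\end{equation}

Define a symmetric matrix $E$ by $E_{uv}=w_{uv}-\bar w_{ij}$ if $u\in B_i$ and $v\in B_j$ for distinct non-enemies $i,j$, and $E_{uv}=0$ otherwise. For $u\in X\cap B_i$,
\begin{equation}\label{eq:util}
f_u(X)\le b(|X\cap B_i|-1)+\sum_{j\ne i}\bar w_{ij}|X\cap B_j|+(E\one_X)_u,
\end{equation}
with equality if $X$ meets no block of an enemy of $i$.

The entries of $E$ have absolute value at most $d$. Each submatrix $B_i\times B_j$ has entries $g(x_1y_1+x_2+y_2)$ for a function $g$ on $\mathbb F_p$ with sum $0$. So its rows and columns sum to $0$, and $E\one_{B_j}=0$ for all $j$. Two rows $x,x'$ with $x_1\ne x_1'$ are orthogonal, because $y\mapsto(x_1y_1+x_2+y_2,\ x_1'y_1+x_2'+y_2)$ is a bijection of $\mathbb F_p^2$. The Gram matrix of the rows is therefore block diagonal, with blocks of order $p$ and entries of absolute value at most $d^2p^2$. Hence the submatrix has operator norm at most $dp^{3/2}$, and $\|E\|\le ndp^{3/2}$.

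For an enemy-free set $S$ of players of $G$, let $B_S=\bigcup_{j\in S}B_j$. For $i\in S$ and $u\in B_i$, the equality case of~\eqref{eq:util}, together with~\eqref{eq:bar}, gives
\begin{equation}\label{eq:low}
f_u(B_S)\ge b(M-1)\quad\text{and}\quad f_u(B_S)\ge b(M-1)+\varepsilon M\bigl(f_i(S)-\tfrac1{10}\bigr).
\end{equation}

\paragraph{Colorings of $G'$}
Given a coloring $\sigma'$ of $G'$, call $u$ \emph{typical} if $|(E\one_{X(u)})_u|\le\delta M$.

\begin{claim}\label{cl:typ}
At most $\delta M$ players are not typical. If a typical $u\in B_i$ has utility at least $b((1-\delta)M-1)$, her group contains at least $(1-\rho)M$ members of $B_i$.
\end{claim}

\begin{proof}
Summing over the groups $X$ gives
\[
\sum_u(E\one_{X(u)})_u^2\le\sum_X\|E\one_X\|^2\le n^2d^2p^3\cdot nM .
\]
So at most $n^3d^2p/\delta^2\le\delta M$ players are not typical. For the second part, \eqref{eq:bar} and~\eqref{eq:util} give $|X(u)\cap B_i|\ge(1-2\delta-\eta)M\ge(1-\rho)M$.
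\end{proof}

Say that $\sigma'$ \emph{follows} a coloring $\pi$ of $G$ if, for each $i$, at least $(1-\rho)M$ members of $B_i$ have color $\pi(i)$. The other members are \emph{strays}.

\begin{claim}\label{cl:follow}
If $\sigma'$ follows $\pi$, every stray has utility at most $bM/2$. Every typical $u\in B_i$ who is not a stray has utility at most $b(M-1)+\varepsilon M(\hat f_i(\pi)+\frac13)$.
\end{claim}

\begin{proof}
Let $X$ be the group of $u$, and let $X^\circ$ be the union of the blocks $B_j$ with $\pi(j)=\sigma'(u)$. These sets differ in at most $\rho M$ members of each block. As $E\one_{X^\circ}=0$, we get $|(E\one_X)_u|\le dn\rho M$. For a stray, \eqref{eq:util} is therefore at most $(b\rho+\eta+dn\rho)M\le bM/2$. For a typical non-stray it is at most
\[
b(M-1)+M\sum_{j\ne i:\ \pi(j)=\pi(i)}\bar w_{ij}+\eta\rho M+\delta M .
\]
The claim follows from~\eqref{eq:bar} and $2\delta+\eta\rho\le\varepsilon/3$.
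\end{proof}

\paragraph{An empty core is preserved}
Suppose that the core of $G$ is empty and that $\sigma'$ is in the core of $G'$. The typical members of $B_i$ do not block, so one of them has utility at least $b((1-\delta)M-1)$. By Claim~\ref{cl:typ}, $\sigma'$ follows some coloring $\pi$.

There is a non-empty enemy-free $S$ with $f_i(S)\ge\hat f_i(\pi)+1$ for all $i\in S$. Indeed, take $S=\{i\}$ if some $i$ has an enemy in her group, and take a set that blocks $\pi$ otherwise. Let $S'$ consist of the typical members of $B_S$. Removing the others costs each player at most $b\delta M\le\varepsilon M/10$. By~\eqref{eq:low}, each $u\in S'\cap B_i$ has
\[
f_u(S')\ge b(M-1)+\varepsilon M\bigl(f_i(S)-\tfrac15\bigr).
\]
This exceeds both bounds of Claim~\ref{cl:follow}. So $S'$ blocks $\sigma'$, a contradiction.

\paragraph{Rigidity is preserved}
Let $\sigma$ be rigid in $G$, so that its groups are enemy-free. Give color $\sigma(i)$ to all of $B_i$. By~\eqref{eq:low}, all utilities are at least $b(M-1)$. Consider a move to a coloring $\sigma'$ that hurts no mover, and define typical players with respect to $\sigma'$. If $B_i$ has a typical mover, pick one and let $\pi(i)$ be her new color. Otherwise let $\pi(i)=\sigma(i)$. By Claim~\ref{cl:typ}, $\sigma'$ follows $\pi$. By Claim~\ref{cl:follow}, no stray is a mover.

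Suppose that $\pi$ and $\sigma$ give different partitions. By rigidity, some $i$ has $\pi(i)\ne\sigma(i)$ and $f_i(\pi)<f_i(\sigma)$. As $f_i(\sigma)\ge0$, it follows that $\hat f_i(\pi)\le f_i(\sigma)-1$. The typical mover picked in $B_i$ gets at most $b(M-1)+\varepsilon M(f_i(\sigma)-\frac23)$. By~\eqref{eq:low} she is hurt. So the two partitions are equal, and it remains to show that there are no strays.

Suppose otherwise. Let $B_i$ have the largest number $r>0$ of strays, and let $T$ be the set of these strays. They have not moved, so $\pi(i)\ne\sigma(i)$ and all members of $Y=B_i\setminus T$ are movers. Let $X$ be their new group and $X^\circ$ their old one. The vector $\xi=\one_X-\one_{X^\circ}$ is supported on strays, so it has at most $r$ non-zero entries in each block. Inequality~\eqref{eq:util} is an equality for $X^\circ$. Hence, for $u\in Y$,
\[
f_u(X)-f_u(X^\circ)\le-br+\eta r+(E\xi)_u .
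\]
Since $E$ is symmetric and $E\one_{B_i}=0$,
\[
\sum_{u\in Y}(E\xi)_u=-\sum_{u\in T}(E\xi)_u\le dnr^2\le dn\rho Mr .
\]
The total gain of $Y$ is thus at most $rM\bigl(dn\rho-(b-\eta)(1-\rho)\bigr)<0$, so some mover is hurt. This contradiction shows that the move leaves the partition unchanged. \qed

\subsection{Appendix 3: proofs of Section~\ref{sec:ext}}

We return to the notation of Section~\ref{sec:small}.

\subsubsection*{Proof of Corollary~\ref{cor:term}}

Without positive weights, nobody leaves her singleton. For $\W\subseteq\{-\infty,b\}$, every deviation raises the decreasing list of group sizes in lexicographic order~\cite{DMC}. In the two other listed cases every deviation raises $\Phi$, as computed in the proof of Lemma~\ref{lem:pos}.

Outside the listed cases, either $\W$ is rich and Theorem~\ref{thm:exist} applies, or $\W$ consists of at least two non-negative integers. In the latter case pass to a finite subset with at least two elements, non-divisible if $\W$ is, and scale it. The proofs of Lemmas~\ref{lem:ring} and~\ref{lem:ladder} use no negative weight, so they give a list game $\Gamma$ without a $k$-stable coloring.

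Build anchors as in Lemma~\ref{lem:anchor}, with $|P_i|=K$, $Q_i=\emptyset$ and an arbitrary $\nu\in\W$. A canonical partition can be reached from singletons by $1$-deviations: first assemble the anchors, then add the players of $F$. Every $k$-deviation of $\Gamma$ is a $k$-deviation between canonical partitions, so the dynamics can continue forever. \qed

\subsubsection*{Proof of Corollary~\ref{cor:gossip}}

For one-signed $\W$, some partition gives everyone her largest possible utility. For uniform $\W$, a $1$-stable partition admits no gossip, as noted in~\cite{DMC}: of two players who gain by merging, the one whose group is not larger would gain by moving alone.

For rich $\W$, take a list game with two players $x_1,x_2$ joined by weight $b$, both listing colors $1$ and $2$. Player $x_i$ has bonus $(b+1)d$ at color $i$ and bonus $0$ at the other color. The only $1$-stable coloring separates them. By Claim~\ref{cl:canon}, the corresponding canonical partition is the only $1$-stable partition of the game with anchors. In it, each of the two has total weight at least $bK-\omega s>0$ to the group of the other, so they gossip. \qed

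\subsubsection*{Proof of Corollary~\ref{cor:asym}}

The one-signed case is as in Lemma~\ref{lem:pos}. In the uniform case, a group in which all utilities are non-negative contains only mutual friends. So the core is that of the symmetric uniform game in which all other pairs are enemies, and it is non-empty (see also~\cite{DBHS}). For rich $\W$, symmetric games are a special case, so Theorem~\ref{thm:core} gives hardness for the core. Membership in $\Sigma_2^p$ and in NP is as before.

For $k$-stability, call two players enemies if either weight between them is $-\infty$. The proofs of Lemma~\ref{lem:anchor} and Theorem~\ref{thm:np} do not use symmetry of the weights within $F$ or within $\Gamma_0$. So we only need an admissible asymmetric list game without a $1$-stable coloring.

Take players $x,y$ with $w_{xy}=b$ and $w_{yx}=\nu<0$. Both list colors $1$ and $2$ with bonus $0$, and each has a private color with bonus $-1$. A player on her private color gains by taking whichever of $1,2$ is free. Otherwise, $x$ joins $y$ if they are apart, and $y$ leaves if they are together. \qed

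\end{document}
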